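# Sharp and secondary homological stability for flat symplectic surface bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nariman proved that the homology of the discrete symplectomorphism group of a genus $g$ surface, and of its extended Hamiltonian subgroup, is stable in degrees at most $(2g-2)/3$. We prove secondary homological stability for both families, with slope $3/4$ integrally and $4/5$ rationally. We also enlarge the ordinary stability ranges and compute the groups that prevent any improvement of their slope. Finally, we solve the problem on higher-dimensional volume-preserving diffeomorphisms posed at the end of Nariman's paper.

## 1. Introduction

Let $\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary component, and let $\Gamma_g$ be its mapping class group. We consider the discrete groups
$$\widetilde{\mathrm{Ham}}_g\subset \mathrm{Symp}_g\subset \mathrm{Diff}_g$$
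of extended Hamiltonian, area-preserving, and all diffeomorphisms supported away from the boundary. Conventions and stabilisation maps are those of [N]. Homology is integral unless coefficients are shown.

### Previous results

Nariman [N, Theorems 1.1, 1.2 and §2], building on McDuff [McD] and Randal-Williams [RW], treated $G=\mathrm{Symp}$ and $G=\widetilde{\mathrm{Ham}}$. He proved that $H_d(G_g)\to H_d(G_{g+1})$ is an isomorphism for $3d\le 2g-2$ and onto for $3d\le 2g$. The same ranges hold for inclusions of surfaces with several boundary components.

Galatius, Kupers and Randal-Williams [GKRW] discovered secondary stability for $\Gamma_g$: beyond the stable range, the relative groups $H_d(\Gamma_g,\Gamma_{g-1})$ themselves stabilise. Miller, Patzt and Petersen [MPP] proved the analogue for $\mathrm{Diff}_g$, with $\mathbb Z[1/10]$ coefficients and slope $3/4$. They record Nariman's suggestion that the same might be done for symplectomorphism groups, and leave it open. I know of no later result on that question.

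### New results

**Theorem A.** Let $G$ be $\mathrm{Symp}$, $\widetilde{\mathrm{Ham}}$ or $\mathrm{Diff}$.

1. For $g\ge2$, the map $H_d(G_g,G_{g-1})\to H_d(\Gamma_g,\Gamma_{g-1})$ is an isomorphism for $3d\le 2g+1$ and onto for $3d\le 2g+4$.
2. For $g\ge5$ there are homomorphisms
$$H_{d-2}(G_{g-3},G_{g-4})\longrightarrow H_d(G_g,G_{g-1})$$
covering those of [GKRW]. They are onto for $d\le (3g-1)/4$ and isomorphisms for $d\le(3g-5)/4$. Rationally they are onto for $d\le(4g-1)/5$ and isomorphisms for $d\le(4g-6)/5$.

Even for $\mathrm{Diff}$, part 2 strengthens the theorem of [MPP], since $10$ is not inverted.

**Theorem B.** Let $g,k\ge1$.

1. For all three families, $H_d(G_g)\to H_d(G_{g+1})$ is onto for $3d\le 2g+1$, and $H_{2k}(G_{3k},G_{3k-1})\cong\mathbb Z$. In particular, the slope $2/3$ is optimal.
2. Let $\Sigma\subset\Sigma'$ be an area-preserving inclusion of compact connected surfaces, with any numbers of boundary components and with $\Sigma'$ possibly closed. Then
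$$H_d(\mathrm{Symp}^\delta(\Sigma,\partial);\mathbb Q)\to H_d(\mathrm{Symp}^\delta(\Sigma',\partial);\mathbb Q)$$
is an isomorphism for $d\le 2g(\Sigma)/3$. This is sharp in every positive even degree: $H_{2k}(\mathrm{Symp}_{3k-1};\mathbb Q)\to H_{2k}(\mathrm{Symp}_{3k};\mathbb Q)$ has cokernel $\mathbb Q$.
3. The map $H_d(\widetilde{\mathrm{Ham}}_g)\to H_d(\widetilde{\mathrm{Ham}}_{g+1})$ is onto for $3d\le2g+2$. For $(g,d)=(3k-1,2k-1)$ its kernel is $\mathbb Z$. Thus $H_{2k-1}(\widetilde{\mathrm{Ham}}_g)$ is stable exactly from $g=3k$ on.

For the last result, let $W_g=\#^g(S^n\times S^n)$ carry a volume form $\omega$, and let $W_{g,1}$ be the complement of an open disc. A $2n$-cycle of $\mathrm{Diff}^\delta_\omega(W_{g,1},\partial)$ gives a flat $W_g$-bundle. Its transverse volume class $v$ sends the total space to an element of
$$H_{4n}(K(\mathbb R,2n);\mathbb Q)=S^2_{\mathbb Q}\mathbb R.$$
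Since $v^2=0$, this element lies in the kernel of the multiplication map $m:S^2_{\mathbb Q}\mathbb R\to\mathbb R$.

**Theorem C.** For all $n\geq1$ and $g\ge1$, the map $H_{2n}(\mathrm{Diff}^\delta_\omega(W_{g,1},\partial);\mathbb Q)\to\ker m$ is onto.

For $n=1$ and $g\ge3$ this follows from Kotschick and Morita's theorem [KM07], reproved in [N]. Nariman [N, §3.4] asks whether it holds in higher dimensions for $g\ge 4n+3$.

## 2. Results that we use

From [N], and from [N17] for $\mathrm{Diff}$, we use the stability theorem above and three further facts.

**(N1)** For each family there is a fibration $\theta$ over $BSL_2(\mathbb R)$ with simply connected fibre and the following property. A zigzag of integral homology isomorphisms, compatible with stabilisation, joins $BG_g$ to a component of the moduli space of $\theta$-structures on $\Sigma_g$ fixed on the boundary [N, §2.2]. For $\mathrm{Symp}$ the total space of $\theta$ is Haefliger's space $B\Gamma_2^{\rm vol}$. For $\widetilde{\mathrm{Ham}}$ it is the homotopy fibre of $e+v:B\Gamma_2^{\rm vol}\to K(\mathbb R,2)$.

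**(N2)** The class $\kappa_1$ is nonzero in $H^2(\mathrm{Symp}_3;\mathbb Q)$, and all $\kappa_i$ with $i\geq1$ vanish in $H^*(\widetilde{\mathrm{Ham}}_g;\mathbb Q)$ ([KM05], [N, §§3.1–3.2]).

**(N3)** For closed $\Sigma$, the map $B\mathrm{Symp}^\delta(\Sigma,\mathrm{rel}\,D^2)\to B\mathrm{Symp}^\delta(\Sigma)$ is the realisation of a map of semisimplicial spaces. On the homology of each level, this map is induced by an inclusion of surfaces of genus $g(\Sigma)$ with nonempty boundary [N, §2.3].

As in [GKRW], view $\Sigma_g$ as the rectangle $[0,g]\times[0,1]$ with a handle in each unit square. Juxtaposition gives injections $\Gamma_a\times\Gamma_b\to\Gamma_{a+b}$ and makes the groups $\Gamma_g$ a braided monoidal groupoid. We use the braiding in which the right block slides past the left one along the bottom side.

The chains $R=\bigoplus_g C_*(B\Gamma_g)$ form a dg algebra, graded also by genus, with $R_0=\mathbb Z$. Subscripts on algebras and modules denote genus. Let $\sigma\in R_1$ be the base point, and let $R/\sigma$ be the left module $R\oplus Ry$ with $dy=\sigma$. Then
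$$H_d((R/\sigma)_g)=H_d(\Gamma_g,\Gamma_{g-1}).$$
We write $[3,2]$ for the shift by genus $3$ and degree $2$.

**(G1)** [GKRW, Theorem B] We have $H_d(\Gamma_g,\Gamma_{g-1})=0$ for $3d<2g$, and $H_{2k}(\Gamma_{3k},\Gamma_{3k-1})\cong\mathbb Z$. Also $H_{2k+1}(\Gamma_{3k+1},\Gamma_{3k};\mathbb Q)=0$ for $k\ge1$.

**(G2)** [GKRW, Theorem A and the construction of its maps] There is a left module map $\varphi:(R/\sigma)[3,2]\to R/\sigma$ whose cone has no homology for $4d<3g$, and no rational homology for $5d<4g$. Rationally, $\varphi$ is multiplication by $\lambda/10$, where $\lambda$ spans $H_2(\Gamma_3;\mathbb Q)$ and $\kappa_1(\lambda)=12$.

A third fact from [GKRW] is stated in the next section.

## 3. Polynomial coefficient systems

Consider sequences $V=(V_g)_{g\ge0}$ of $\mathbb Z\Gamma_g$-modules, with the braided product
$$(U\circledast V)_g=\bigoplus_{a+b=g}\mathrm{Ind}_{\Gamma_a\times\Gamma_b}^{\Gamma_g}U_a\otimes V_b$$
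and unit $\mathbf 1$. The constant sequence $K_g=\mathbb Z$ is a commutative algebra. Let $K_+$ be its part of positive genus.

A right $K$-module has structure maps $r_t:V_g\to V_{g+t}$. Composing them with the braiding gives maps $l_t:V_g\to V_{t+g}$. These make every right module into a bimodule, functorially.

The map $l_t$ is a map of right modules from $V$ to $(V_{t+g})_g$. Call its cokernel $\Delta_tV$. The zero module has *degree* $-1$. For $q\geq0$, we say that $V$ has *degree* $\le q$ if, for every $t\ge1$, the map $l_t$ is injective and $\Delta_tV$ has degree $\le q-1$.

Write $B(-,K,-)$ for the normalised bar complex, and put
$$T(V)=B(V,K,\mathbf 1),\qquad \mathrm{Bar}=B(\mathbf 1,K,\mathbf 1).$$
The connectivity of the splitting complex [GKRW, Theorem 3.4] says:

**(G3)** The complex of free abelian groups $\mathrm{Bar}_g$ has homology only in degree $g$.

The next lemma is a form of the derived stability theorem of [MPP]. We give a direct proof.

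**Lemma 1.** If $V$ has degree $\le q$, then $H_p(T(V)_g)=0$ for $p<g-q$.

*Proof.* Put $D=B(\mathbf 1,K,T(V))$. Resolve $V$ by a complex $P$ of right modules of the form $U\circledast K$, and let $Q=P/PK_+$. The maps $T(V)\leftarrow T(P)\to Q$ are quasi-isomorphisms of complexes of left modules. The left action comes from the braiding, so $K_+P=PK_+$, and $K_+$ acts by zero on $Q$. Hence $D\simeq\mathrm{Bar}\circledast Q$, which has $Q\simeq T(V)$ as a summand. It therefore suffices to prove the vanishing for $D$.

We induct on $q$, the case $q=-1$ being trivial. The complex $D_g$ is a sum over decompositions
$$g=t_1+\dots+t_i+a+u_1+\dots+u_j,\qquad t_\bullet,u_\bullet>0,\quad a\ge0.$$
Each summand is $V_a$, induced from the corresponding product of mapping class groups and placed in degree $i+j$. The differential merges adjacent blocks. Put $t=\sum t_\bullet$ and $u=\sum u_\bullet$.

Define $D'_g$ in the same way, with $V_{t+a}$ in place of $V_a$. Merging $t_i$ with $a$ now acts by the identity on coefficients, and merging $a$ with $u_1$ acts by $r_{u_1}$. The maps $l_t$ give an injective chain map $D_g\to D'_g$.

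Filter $D'_g$ by $u$. The graded pieces are induced from
$$B(\mathbf 1,K,K)_{g-u}\otimes V_{g-u}\otimes\mathrm{Bar}_u .$$
The first factor is contractible unless $u=g$. By (G3), $D'_g$ has no homology below degree $g$.

Filter $D'_g/D_g$ by $t$. The graded pieces are induced from $\mathrm{Bar}_t\otimes T(\Delta_tV)_{g-t}$ with $t\geq1$. By (G3) and induction, they have no homology below degree $t+(g-t)-(q-1)=g-q+1$. The long exact sequence now gives $H_p(D_g)=0$ for $p<g-q$. ∎

The chains $R_V=\bigoplus_g C_*(B\Gamma_g;V_g)$ form a right $R$-module. Applying Shapiro's lemma to each term of the bar complex gives
$$(R_V\otimes^{\mathbb L}_R\mathbb Z)_a\simeq C_*(B\Gamma_a;T(V)_a).\tag{1}$$
If $V$ has degree $\le q$, this has no homology below degree $\max(0,a-q)$.

## 4. A transfer principle

### Three monoids

Let $\theta$ be any fibration over $BSL_2(\mathbb R)$ with simply connected fibre $F$. A $\theta$-structure is an oriented bundle map $T\Sigma_g\to\theta^*\gamma$, where $\gamma$ is the universal plane bundle. We model $F$ by the oriented frame bundle of $\theta^*\gamma$. A base point of $F$ then defines a constant structure along the boundary of the rectangle.

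Let $\mathcal S_g$ be the space of structures that are constant on the whole boundary. Let $\bar{\mathcal S}_g$ be the space of those that are constant on the left, bottom and right sides. Both spaces are a point for $g=0$. The idea of relaxing the boundary condition goes back to Cohen and Madsen's work on surfaces in a background space.

Up to homotopy, $\Sigma_g$ is obtained from these three sides by attaching $2g$ one-cells. This has two consequences.

* **(a)** The space $\bar{\mathcal S}_g\simeq(\Omega F)^{2g}$ is connected, and juxtaposition $\bar{\mathcal S}_a\times\bar{\mathcal S}_b\to\bar{\mathcal S}_{a+b}$ is a weak equivalence.
* **(b)** Obstruction theory identifies $H_1(\bar{\mathcal S}_g)$ with the $\Gamma_g$-module $H^1(\Sigma_g)\otimes\pi_2F$, whose coinvariants vanish.

Restriction to the top side is a fibration $\bar{\mathcal S}_g\to\Omega F$ with fibre $\mathcal S_g$. Since $\Omega F$ is connected, we can choose $s\in\mathcal S_1$.

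Let $M_g$ and $\bar X_g$ be the Borel constructions of $\mathcal S_g$ and $\bar{\mathcal S}_g$ by the topological group $\mathrm{Diff}(\Sigma_g,\partial)\simeq\Gamma_g$. Let $X_g\subset M_g$ be the component of $s^g$. Using bar constructions and taking disjoint unions over $g$, we get maps of graded topological monoids
$$X\longrightarrow\bar X\longrightarrow\coprod_gB\Gamma_g.$$
Write $A\to\bar A\to R$ for the induced maps of chain algebras.

Up to homotopy, the stabilisation map $X_{g-1}\to X_g$ does not depend on our choices. Any two boundary conditions are homotopic, because $\pi_1F=0$. Two structures with the same boundary condition differ, up to homotopy, by inserting an element of $\pi_2F$ in a disc near the boundary, and this operation is invertible. So by (N1) we may replace $(BG_g,BG_{g-1})$ by $(X_g,X_{g-1})$ for $g\ge2$.

**Lemma 2.** For every abelian group $L$, the sequence $V_g=H_q(\bar{\mathcal S}_g;L)$, with $r_t$ induced by $x\mapsto xs^t$, is a right $K$-module of degree $\le q$.

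*Proof.* Since $\bar{\mathcal S}_t$ is connected, $\Gamma_t$ acts trivially on the image of $r_t$. So $V$ is a module.

Up to homotopy, we may take structures in $\bar{\mathcal S}_g$ to be constant on a collar of the three sides. The braiding slides the block carrying $s^t$ through this collar. Hence $l_t$ is induced by $x\mapsto s^tx$.

Every complex of abelian groups is quasi-isomorphic to its homology. Applying this to the reduced chains of $\bar{\mathcal S}_t$ and using (a), we get an isomorphism of right modules
$$H_q(\bar{\mathcal S}_{t+\bullet};L)\cong H_q(\bar{\mathcal S}_\bullet;L)\oplus\bigoplus_{i\ge1}H_{q-i}\big(\bar{\mathcal S}_\bullet;H_i(\bar{\mathcal S}_t;L)\big).$$
The map $l_t$ is the inclusion of the first summand. Induction on $q$ finishes the proof. ∎

Suppose a map of monoids has connected homotopy fibres. Write $\mathcal H_q(x)$ for the $q$th homology of the fibre over $x$. Right multiplication by any point of the fibre over $x'$ gives a well-defined map $\mathcal H_q(x)\to\mathcal H_q(xx')$.

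**Lemma 3.** The map $X\to\bar X$ has connected homotopy fibres. In positive genus, $\mathcal H_q$ is isomorphic to a constant system $L_q$, in such a way that all right multiplications become the identity.

*Proof.* Restriction to the top side gives $\tau:\bar X_g\to\Omega F$, with homotopy fibre $M_g$. The induced map $H_1(\bar X_g)\to\pi_2F$ commutes with stabilisation. For $g\ge3$ we have $H_1(\bar X_g)=0$, by (b) and the perfectness of $\Gamma_g$. Thus $\tau$ is trivial on $\pi_1$ for every $g\geq1$.

It follows that the homotopy fibre of $X_g\to\bar X_g$ over $x$ is connected. It is one component of the space of nullhomotopies of the loop $\tau(x)$. Multiplication on either side concatenates with a fixed nullhomotopy, and so is an equivalence. For $x$ of positive genus we therefore have isomorphisms
$$\mathcal H_q(x)\xrightarrow{\cong}\mathcal H_q(sx)\xleftarrow{\cong}\mathcal H_q(s).$$
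They trivialise the local system, and by associativity they are compatible with right multiplication. ∎

### Cell modules

A *finite cell module* over a dg algebra $E$ is a left dg module $Y=\bigoplus_{i=1}^nEy_i$ with $dy_i=\sum_{j<i}a_{ij}y_j$. Each generator $y_i$ has a nonnegative genus and a nonnegative degree $|y_i|$. Tensoring with such a module computes the derived tensor product.

**Lemma 4.** Let $f:Z\to Z'$ be a map of graded topological monoids with connected homotopy fibres. Put $E=C_*(Z)$ and $E'=C_*(Z')$. Let $Y$ be a finite cell $E$-module, and put $Y'=E'\otimes_EY$. In each genus there is a first-quadrant spectral sequence
$$E^2_{p,q}=H_p\big(C_*(Z';\mathcal H_q)\otimes_{E'}Y'\big)\Longrightarrow H_{p+q}(Y),$$
whose edge map is $H_*(Y)\to H_*(Y')$.

*Proof.* Replace $Z$ by the mapping path space of $f$, which is again a monoid. Then $f$ is a fibration. Filter the normalised singular chains $E$ by the preimages of the skeleta of $\mathrm{Sing}\,Z'$. This Serre filtration is multiplicative. Its first page has rows $C_*(Z';\mathcal H_q)$, with their right action of the bottom row $E'$.

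Put $F_pY=\bigoplus_i(F_{p-|y_i|}E)y_i$. The chain $a_{ij}$ has degree $|y_i|-|y_j|-1$, and hence has filtration at most that number. So the terms $a_{ij}y_j$ do not contribute to $d^0$. They contribute right multiplication by $f(a_{ij})$ to $d^1$. Row $q$ of the first page is therefore the stated tensor product. ∎

**Proposition 5.** Let $Y$ be a finite cell $A$-module with generators in genus $\le h$, and put $Y'=R\otimes_AY$. Let $0\le\mu\le1$. Suppose that $H_d(Y'_g)=0$ for all $g$ and all $d<\mu g$. Then $H_d(Y_g)=0$ for $g>h$ and $d<\mu g$. The same holds with rational coefficients.

*Proof.* Put $\bar Y=\bar A\otimes_AY$. First apply Lemma 4 to $\bar X\to\coprod B\Gamma_g$. Row $q$ is the homology of $R_V\otimes_RY'$, where $V=H_q(\bar{\mathcal S}_\bullet)$.

Filter $Y'$ by genus. The algebra $R$ acts on the quotients through its augmentation. So $(R_V\otimes_RY')_g$ has a finite filtration with quotients
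$$(R_V\otimes_R^{\mathbb L}\mathbb Z)_a\otimes Y'_{g-a},\qquad 0\le a\le g.\tag{2}$$
By (1) and Lemma 2, these have no homology below degree
$$\max(0,a-q)+\mu(g-a)\ \ge\ \mu(g-q).$$
Thus
$$E^2_{p,q}=0\quad\text{if}\quad p+q<\mu g+(1-\mu)q.\tag{3}$$
In particular, $H_d(\bar Y_g)=0$ for $d<\mu g$.

Now apply Lemma 4 to $X\to\bar X$. For $g>h$, only positive-genus parts of the monoids occur in $Y_g$. By Lemma 3, the spectral sequence is
$$E^2_{p,q}=H_p(\bar Y_g\otimes L_q)\Longrightarrow H_{p+q}(Y_g).\tag{4}$$
Its terms vanish for $p<\mu g$, which proves the claim. For the rational statement, tensor everything with $\mathbb Q$. ∎

## 5. Proofs of Theorems A and B

The proof of Theorem A uses only that $F$ is simply connected, so it applies to every such $\theta$.

**Proof of Theorem A(1).** Let $C=A\oplus Ay$ with $dy=s$. Then $H_d(C_g)=H_d(X_g,X_{g-1})$ and $R\otimes_AC=R/\sigma$. By (G1), the proof of Proposition 5 applies with $Y=C$, $h=1$ and $\mu=2/3$.

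We claim that, in both spectral sequences, a term with $q\ge1$ vanishes whenever $3(p+q)\le2g+1$. In (4) this holds because a nonzero term has $3p\ge2g$. In the first spectral sequence it follows from (3) when $q\ge2$.

For $q=1$, we examine the first factor of (2).

* For $a=0$ it is zero, since $V_0=0$.
* For $a=1$ it is $C_*(B\Gamma_1;V_1)$, which has no $H_0$ by (b).
* For $a\ge2$ it has no homology below degree $a-1$.

In each case its homology lies in degrees $c$ with $3(c+1)\ge2a+2$. A nonzero term in row $1$ therefore has $3(p+1)\ge2g+2$. This proves the claim.

Both edge maps are consequently isomorphisms for $3d\le2g+1$, and are onto for $3(d-1)\le2g+1$. ∎

**Proof of Theorem A(2).** We first lift $\varphi$ to a map of $A$-modules. The two cells of $C$ give an exact sequence for homotopy classes of module maps,
$$H_3(C_4)\to\big[C[3,2],C\big]_A\to H_2(C_3)\to H_2(C_4).$$
Base change maps it to the corresponding sequence for $R/\sigma$. By part 1 and (G1), the comparison maps on $H_3(C_4)$ and $H_2(C_3)$ are isomorphisms, and $H_2(C_4)=0$. A diagram chase gives $\tilde\varphi:C[3,2]\to C$ with $R\otimes_A\tilde\varphi\simeq\varphi$.

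The cone $Y$ of $\tilde\varphi$ is a finite cell module with generators in genus $0,1,3,4$. Moreover, $R\otimes_AY$ is equivalent to the cone of $\varphi$. By (G2) and Proposition 5, for $g\ge5$ we have
$$H_d(Y_g)=0\ \text{ if }4d<3g,\qquad H_d(Y_g;\mathbb Q)=0\ \text{ if }5d<4g.$$
The long exact sequence of the cone gives the stated ranges. ∎

**Proof of Theorem B.** Part 1 follows from Theorem A(1) and (G1). The same two facts give
$$H_{2k+1}(G_{3k+1},G_{3k};\mathbb Q)=0\qquad(k\ge1).\tag{5}$$
The other two parts depend on the map
$$j:H_{2k}(G_{3k})\to H_{2k}(G_{3k},G_{3k-1})\cong H_{2k}(\Gamma_{3k},\Gamma_{3k-1})\cong\mathbb Z.$$

*Part 2.* Let $G=\mathrm{Symp}$. By (N2), $\lambda$ lifts to a class $\tilde\lambda\in H_2(X_3;\mathbb Q)$. By (G1) and (G2), $\lambda^k$ spans $H_{2k}(\Gamma_{3k},\Gamma_{3k-1};\mathbb Q)$. Evaluating on $\tilde\lambda^k$ shows that $j$ is rationally onto. This gives the stated cokernel, and shows that the connecting map out of this relative group vanishes rationally.

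If $3d\le2g$, then $3(d+1)\le2(g+1)+1$. By Theorem A(1), (G1) and (5), the group $H_{d+1}(G_{g+1},G_g;\mathbb Q)$ is either zero or one of the groups just treated. So $H_d(G_g;\mathbb Q)\to H_d(G_{g+1};\mathbb Q)$ is injective. It is onto by part 1.

Next let $\Sigma\subset\Sigma'$ both have nonempty boundary. Put $g=g(\Sigma)$ and let $0<d\le2g/3$. Choose inclusions
$$\Sigma_g\subset\Sigma\subset\Sigma'\subset\Sigma_h.$$
Each induces a surjection on $H_d$ by Nariman's theorem, and their composite is a rational isomorphism. Hence each is a rational isomorphism.

If $\Sigma'$ is closed, remove a disc disjoint from $\Sigma$ and apply (N3). On every semisimplicial level we have a rational homology isomorphism in degrees $\le2g/3$. The same then holds for the realisations, since homology in these degrees depends only on the corresponding truncations of the levelwise chain complexes.

*Part 3.* Let $G=\widetilde{\mathrm{Ham}}$. By (G1), $H_{2k}(\Gamma_{3k};\mathbb Q)$ injects into the stable homology. By the Madsen–Weiss theorem [MW], stable rational homology is detected by polynomials in the $\kappa_i$. So (N2) implies that $H_{2k}(G_{3k};\mathbb Q)\to H_{2k}(\Gamma_{3k};\mathbb Q)$ is zero.

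The map $j$ factors through $H_{2k}(\Gamma_{3k})$ and has torsion-free target. Hence $j=0$. The long exact sequence of $(G_{3k},G_{3k-1})$ now gives surjectivity in degree $2k$ and kernel $\mathbb Z$ in degree $2k-1$. The first of these is the case $3d=2g+2$, which is the only one not covered by part 1. Stability in degree $2k-1$ for $g\geq3k$ is Nariman's theorem. ∎

Since $j=0$ for $\widetilde{\mathrm{Ham}}$, the class $\lambda$ does not lift to that family, even rationally. This is why the secondary map has to be constructed as a map of modules.

## 6. Proof of Theorem C

This section is independent of the previous ones. Fix $N\ge2$, put $r=N-1$, and let $F$ now be the homotopy fibre of $B\Gamma_N^{\rm vol}\to BSL_N(\mathbb R)$. By results of Haefliger and McDuff (see [McD]), $F$ is $r$-connected and $v:\pi_NF\to\mathbb R$ is an isomorphism. Let $y_a\in\pi_NF$ correspond to $a\in\mathbb R$.

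**Theorem 6.** For all $a,b\in\mathbb R$, the Whitehead products satisfy $[y_a,y_b]=[y_{ab},y_1]$ in $\pi_{2N-1}(F)\otimes\mathbb Q$.

The link between discontinuous invariants and Whitehead products goes back to Morita [Mo]. Nosaka [No] has recently studied a related lifting obstruction for periods of volume classes. Our proof is an infinite repetition argument in the spirit of Mather [Ma]. Its use of digit expansions was suggested by Kupka's counterexample to Sard's theorem in infinite dimensions.

Regard $y_a$ as an element of the Pontryagin ring $H_*(\Omega F;\mathbb Q)$, and put
$$\beta(a,b)=y_ay_b-(-1)^ry_by_a.$$
By the theorems of Milnor–Moore and Samelson, the rational Hurewicz map of $\Omega F$ is injective and takes $[y_a,y_b]$ to $\beta(a,b)$, up to a fixed sign. So we must prove $\beta(a,b)=\beta(ab,1)$.

### Cycles made from shears

Let $\mathcal G$ be the discrete group of volume-preserving diffeomorphisms of $\mathbb R\times\mathbb R^r$ of the form
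$$(h,x)\mapsto(\psi(h),\,L(h)x+f(h)).$$
We require that $L(h)$ be lower triangular with positive diagonal, and that the map be the identity for $h$ outside a compact subset of $(-2,2)$.

All derivatives lie in the contractible group of lower triangular matrices with positive diagonal and determinant one. Hence the classifying map $E\mathcal G\times_{\mathcal G}\mathbb R^N\to B\Gamma_N^{\rm vol}$ lifts canonically to $F$. The lift is constant on the two sections $(\pm2,0)$. The fibres $\mathbb R^N$ are contractible, so these sections are joined by a homotopy, unique up to homotopy. This gives a map $B\mathcal G\to\Omega F$.

The shears $(h,x)\mapsto(h,x+f(h))$ form an abelian subgroup. Shears $f_1,\dots,f_j$ therefore give a map of the $j$-torus to $\Omega F$. Denote the resulting class by $\langle f_1,\dots,f_j\rangle\in H_j(\Omega F;\mathbb Q)$. These brackets have four properties.

**(S1)** They are alternating and $\mathbb Q$-multilinear, because the rational homology of an abelian group is an exterior algebra.

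**(S2)** They are unchanged when all entries are conjugated by one element of $\mathcal G$. Conjugation acts by $f\mapsto(Lf)\circ\psi^{-1}$.

**(S3)** Suppose $f_i=f_i'+f_i''$, with all $f_i'$ supported in $h<h_0$ and all $f_i''$ supported in $h>h_0$. Then
$$\langle f_1,\dots,f_j\rangle=\sum_{I\subset\{1,\dots,j\}}\pm\langle f'_I\rangle\langle f''_{I^c}\rangle,$$
with shuffle signs. To see this, choose the homotopy of sections to pass through $(h_0,0)$, staying first in one half-space and then in the other. The map of the torus is then its diagonal followed by a loop product.

**(S4)** The bracket is zero for $0<j<r$, by connectivity. For $j=r$ it is $y_a$, where $a=\int\det(f_1,\dots,f_r)\,dh$. Indeed, on the universal cover of the torus the Haefliger structure is given by $(t,h)\mapsto(h,\sum t_if_i(h))$, and we integrate the pulled-back volume form. We suppress a fixed orientation sign, which cancels below.

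Write $e_1,\dots,e_r$ for the basis of $\mathbb R^r$. We regard the $e_1$-component of a shear as a $1$-form on the line, and the other components as functions. We use two kinds of conjugation.

* A diffeomorphism $\psi$, with $L=\mathrm{diag}(1/\psi',1,\dots,1)$, acts on these forms and functions in the natural way.
* For a vector field $\xi$ on the line and $i\ge2$, a unipotent $L$ sends $\eta e_1$ to $\eta e_1+\eta(\xi)e_i$. It fixes shears with zero $e_1$-component.

Identify $(-1,0)$ with $(0,\infty)$ by $u=-1/h-1$. Consider a function, form or vector field that vanishes near $u=0$ and decays exponentially with all derivatives as $u\to\infty$. It extends smoothly by zero to the $h$-line. Likewise, a diffeomorphism $u\mapsto u+z(u)$, with $z$ such a function, extends smoothly by the identity. The translation $u\mapsto u+1$ is $h\mapsto h/(1-h)$ on $[-1,0]$, so it extends to a diffeomorphism supported in $(-2,2)$.

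### Infinite sums

Choose disjoint closed intervals $I_-<I_0<I_+$ inside a closed interval $J\subset(0,1)$. For each $\nu\in\{-,0,+\}$, choose smooth functions $\rho_\nu,p_\nu$ supported in $I_\nu$, with $\int\rho_\nu\,du=1$ and $p_\nu=1$ near the support of $\rho_\nu$. Put
$$\rho=\rho_+-\rho_-,\qquad p=p_++p_-.$$
Also choose $P\in C_c^\infty(0,1)$ equal to $1$ on $J$.

Bold letters denote exponentially decaying real sequences indexed by $k\ge0$. For $f\in C_c^\infty(0,1)$, write $\mathbf af=\sum_ka_kf(u-k)$. Let $\mathbf a^+=(a_1,a_2,\dots)$. For a set $S$ of indices, let $\mathbf a_S$ agree with $\mathbf a$ on $S$ and vanish elsewhere. With $\mathbf w=(2^{-k})_k$, define
$$\Phi(\mathbf a,\mathbf b)=\big\langle \mathbf a\rho_0\,du\,e_1,\ \mathbf wp_0e_2,\dots,\mathbf wp_0e_r;\ \ \mathbf b\rho\,du\,e_1,\ \mathbf wpe_2,\dots,\mathbf wpe_r\big\rangle .$$
This is $\mathbb Q$-bilinear. The semicolon separates two groups of $r$ entries, and the two groups have disjoint supports.

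**Lemma 7.** $\Phi(\mathbf a,\mathbf b)=\beta(a_0,b_0)+4^{1-r}\,\Phi(\mathbf a^+,\mathbf b^+)$.

*Proof.* Apply (S3) at $u=1$. By (S4), a term with two nonempty factors vanishes unless both factors have $r$ entries. If such a factor mixes the two groups, its determinant is identically zero. Otherwise, one factor consists of the second group, and it vanishes because $\int\rho\,du=0$. Only two terms remain.

The term supported in $u>1$ equals $4^{1-r}\Phi(\mathbf a^+,\mathbf b^+)$. This follows by translating and using $\mathbf w^+=\mathbf w/2$ in $2(r-1)$ entries.

For the term supported in $(0,1)$, apply (S3) to separate $I_-$, $I_0$ and $I_+$. The first group must go to $I_0$. By (S4), the second group must go entirely to $I_+$ or entirely to $I_-$. The result is $y_{a_0}y_{b_0}+(-1)^ry_{-b_0}y_{a_0}=\beta(a_0,b_0)$. ∎

**Lemma 8.** If $a_kb_k=0$ for all $k$, then $\Phi(\mathbf a,\mathbf b)=0$.

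*Proof.* Let $S=\{k:b_k\ne0\}$. Suppose $f\in C_c^\infty(0,1)$ vanishes near the support of $\rho$. We claim that adding $\mathbf w_Sfe_i$ to an entry in direction $e_i$, with $i\ge2$, does not change the bracket.

Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on the support of $f$ and to $0$ on the support of $\rho$. Put
$$\xi=\sqrt{\mathbf w_S}\,\chi\,\partial_u,\qquad \eta=\sqrt{\mathbf w_S}\,f\,du.$$
The unipotent conjugation given by $\xi$ fixes both $e_1$-entries, since $\xi$ vanishes on their supports. It also fixes all entries in the other directions. It sends $\eta e_1$ to $\eta e_1+\mathbf w_Sfe_i$. Apply (S2) to the bracket with $\eta e_1$ in the chosen position. By (S1), the bracket with $\mathbf w_Sfe_i$ in that position is zero. This proves the claim.

Apply the claim repeatedly, with $f=-p_0$ and with $f=P-p$. On the intervals $(k,k+1)$ with $k\in S$, we may thus replace $p_0$ by $0$ and $p$ by $P$. Now every entry except $\mathbf b\rho\,du\,e_1$ is fixed by all diffeomorphisms supported in $\bigcup_{k\in S}(k+J)$.

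Let $\Theta(u)=\int_0^u\rho$, which is supported in $J$. For $\varepsilon>0$ put
$$c_k=\varepsilon\,\mathrm{sgn}(b_k)|b_k|^{1/2},\qquad c_k'=\varepsilon^{-1}|b_k|^{1/2}.$$
If $\varepsilon$ is small, then $\psi=\mathrm{id}+\mathbf c\Theta$ is a diffeomorphism with such a support. The form $\eta'=\mathbf c'P\,du$ satisfies
$$\psi^*\eta'-\eta'=\mathbf b\rho\,du.$$
By (S1) and (S2), the bracket vanishes. ∎

**Proof of Theorem 6.** Put $z=4^{1-r}/2$ and $\Lambda(\mathbf c)=\sum_kz^kc_k$. For $t\in\mathbb R$, Lemma 7 gives
$$\Phi(t\mathbf w,\ \mathbf b-z\mathbf b^+)=\beta(t,b_0).$$
Given $\mathbf c$, the sequence $b_k=\sum_{j\geq0}z^jc_{k+j}$ decays exponentially and solves $\mathbf b-z\mathbf b^+=\mathbf c$. This, and the same argument in the other variable, give
$$\Phi(t\mathbf w,\mathbf c)=\beta(t,\Lambda\mathbf c),\qquad \Phi(\mathbf c,\mathbf w)=\beta(\Lambda\mathbf c,1).$$

For a set $S$ of indices, put $x_S=\Lambda(\mathbf w_S)=\sum_{k\in S}4^{-rk}$. Using Lemma 8 twice, we obtain
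$$\beta(t,x_S)=\Phi(t\mathbf w,\mathbf w_S)=\Phi(t\mathbf w_S,\mathbf w_S)=\Phi(t\mathbf w_S,\mathbf w)=\beta(tx_S,1).$$
Expansion in base $4^r$ shows that the numbers $x_S$ generate $\mathbb R$ as an abelian group. Both $\beta(t,b)$ and $\beta(tb,1)$ are additive in $b$, so they agree for all $b$. ∎

**Proof of Theorem C.** Take $N=2n$. McDuff's theorem [McD] concerns the homotopy fibre of
$$B\mathrm{Diff}^\delta_\omega(W_{g,1},\partial)\to B\mathrm{Diff}_\omega(W_{g,1},\partial).$$
It says that this fibre is homology equivalent to a component of the space of lifts of the tangent bundle to $B\Gamma_{2n}^{\rm vol}$, fixed on the boundary. The manifold $W_{g,1}$ is parallelisable and $F$ is $(2n-1)$-connected. So this space of lifts is equivalent to $\mathrm{Map}_*(W_g,F)$.

For a $2n$-cycle $Z$ in the mapping space, the invariant in Theorem C is, up to a fixed nonzero rational factor, the evaluation of $v\cup v$ on $Z\times W_g$. Here coefficients are multiplied in $S^2_{\mathbb Q}\mathbb R$. The Künneth component of $v$ of type $(2n,0)$ is zero, so only the component of type $(n,n)$ contributes.

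The action of $\pi_{2n}F$ identifies the path components of the mapping space and preserves that Künneth component. We may therefore use the component of the constant map. We may also replace $F$ by its rationalisation $F_{\mathbb Q}$, which does not change the rational homology of this component [HMR, Chapter II].

The space $\ker m$ is spanned by the elements $a\odot b-ab\odot1$, where $\odot$ is the symmetric product. We realise each of them. Put $W=S^n\times S^n$ and $Z=W\#W$. Take the standard hyperbolic bases $w,w'$ of $H^n(W)$ and $z_1,z_1',z_2,z_2'$ of $H^n(Z)$.

The $3n$-cells of $Z\wedge W$ are attached by suspensions of Whitehead products, which are null. So its $3n$-skeleton is a wedge of spheres. Project this skeleton onto the four $2n$-spheres dual to
$$z_1w,\quad z_1'w',\quad z_2w,\quad z_2'w'.$$
For a wedge of $2n$-spheres, the group $\pi_{4n-1}\otimes\mathbb Q$ is spanned by Whitehead products and detected by cup products. The attaching map of the top cell therefore projects rationally to $\pm([\iota_1,\iota_1']+[\iota_2,\iota_2'])$.

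Send the four spheres to $y_a,\ y_b,\ -y_{ab},\ y_1$. By Theorem 6, this map extends to $Z\wedge W\to F_{\mathbb Q}$. Take its adjoint and precompose with the collapse $W_g\to W$. The resulting cycle $Z\to\mathrm{Map}_*(W_g,F_{\mathbb Q})$ has invariant a nonzero rational multiple of $a\odot b-ab\odot1$. ∎
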